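\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\QED}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\Proof}{\noindent{\bf Proof}\hspace{0.3cm}}
\newcommand{\Remark}{\noindent{\bf Remark}\hspace{0.3cm}}
\newcommand{\Example}{\noindent{\bf Example}\hspace{0.3cm}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title{On a short proof of the relative Krichever correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\addtocounter{section}{-1}
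\section{Introduction}

Our purpose is to give a short proof of I.~Quandt's relative Krichever
correspondence \cite[Thm.~3.20]{Q}. It says that, over locally noetherian base
schemes, pointed curves with a coherent sheaf and formal trivializations form a
category anti-equivalent to the category of Schur pairs. We prove it in its
original generality. Neither the curve nor the sheaf has to be flat, the base
may be nonreduced, and homomorphisms may change both the base and the rank.
\medskip

The link between curves and commutative algebras of differential operators was
explored by J.~L.~Burchnall and T.~W.~Chaundy \cite{BC}, and later by
I.~M.~Krichever \cite{K} and D.~Mumford \cite{Mum}. G.~Segal and G.~Wilson
\cite{SW} described it by means of an infinite Grassmannian. M.~Mulase \cite{M}
turned it into an equivalence of categories over a field, and Quandt replaced
the field by a base scheme.

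Flat families were studied afterwards by J.~M.~Mu\~noz Porras and
F.~J.~Plaza Mart\'{\i}n \cite{MP} and by A.~Polishchuk \cite{Po}. Very recently
D.~Badulin and V.~Levashev \cite{BL} obtained an equivalence of stacks over an
arbitrary ring. They need no noetherian hypothesis, but their sheaves are flat
and fibrewise torsion free, so their theorem and Quandt's do not contain one
another.
\medskip

The difficult direction leads from a Schur pair $(A,W)$ over a ring $R$ to a
curve. In \cite{Q} the curve is the $\Proj$ of the Rees algebra of $A$. Finite
generation and the dimension come from two elements of consecutive orders and a
polynomial relation between them. Projectivity comes from a multiplicativity
property of the filtration. The completion at infinity is found by comparing
adic topologies, and is then used to show that the section is a Cartier divisor
\cite[3.12--3.16]{Q}.

We replace these steps by division with remainder by a single monic element
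$a\in A$, of order $d$, say. Put $x=a^{-1}$, $B=A[x]\cap R[[z]]$ and
$I=B\cap zR[[z]]$. Lemma~\ref{key} shows that
$$A \text{ is finite over } R[a],\qquad B \text{ is finite over } R[x],$$
$$B/I^n=R[z]/(z^n),\qquad I^d=xB.$$
By the first line, $\Spec A$ and $\Spec B$ glue to a finite cover of the
projective line, which is therefore projective. By the second, $I$ defines a
section with a formal parameter, and this section is an ample Cartier divisor.
Homomorphisms can be read off from the same two charts. A graded ring appears
only at the very end, to check that our inverse functor is the one in \cite{Q}.
\medskip

Several ingredients are old. The ring $B$ is a chart of the $\Proj$ in
\cite[Thm.~3.15]{Q}, following \cite{M}. It is classical to view a spectral
curve as a cover of the line by means of one operator \cite{BC,K,SW}. The
description of cohomology in Proposition~\ref{objects} is also well known
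\cite{SW,M,Q,Pa}. For vector bundles on a fixed curve, M.~Kreidl \cite{Kr} used
approximation to replace formal gluing by Zariski gluing, which is close in
spirit to our method. Our contribution is to derive the whole relative theorem
from the four statements above. No result of these papers is used in the proof.
\medskip

Section~1 introduces Schur pairs and proves the division lemma. Section~2
introduces geometric data and lists the textbook facts that we need. The
correspondence is proved in Section~3.

\section{Relative Grassmannians and Schur pairs}

All base schemes are locally noetherian. For a ring $R$ we write
$$L=R((z)),\qquad L_n=z^{-n}R[[z]],\qquad
V^{(n)}=V\cap L_n^r\quad\text{for } V\subseteq L^r.$$
An element $a\in z^{-d}+L_{d-1}$ is called {\em monic of order $d$}. It is a
unit of $L$, and $aL_n=L_{n+d}$ for all $n$.

On a scheme $S$, let $\cL$ and $\cL_n$ be the sheaves whose sections over an
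affine open set $\Spec R$ are $L$ and $L_n$. The quotient
$\cL/\cL_n=\bigoplus_{i>n}\cO_S\,z^{-i}$ is quasicoherent. We use the notation
$\mathcal{V}^{(n)}$ for subsheaves of $\cL^r$ as well.

\subsection{Definition of Schur pairs}

The following notions are those of \cite[\S1]{Q}.

\begin{definition}
The {\em infinite Grassmannian of rank $r$ over $S$} consists of the
quasicoherent $\cO_S$-submodules $\cW\subseteq\cL^r$ for which the map
$\cW\to\cL^r/\cL_0^r$ has coherent kernel and cokernel. The {\em index} of
$\cW$ is the class $[\ker]-[\operatorname{coker}]$ in the Grothendieck group of
coherent sheaves on $S$.

A {\em Schur pair} $(\cA,\cW)$ of rank $r$ consists of points of the
Grassmannians of ranks $1$ and $r$ such that $\cA$ is an $\cO_S$-subalgebra of
$\cL$ and $\cA\cW\subseteq\cW$. Its index is that of $\cW$.
\end{definition}

\begin{definition}
Let $(\cA,\cW)$ and $(\cA',\cW')$ be Schur pairs of ranks $r$ and $r'$ over $S$
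and $S'$. A {\em homomorphism} $(\alpha,\xi):(\cA',\cW')\to(\cA,\cW)$ is a
morphism $\alpha:S\to S'$ together with an $r\times r'$ matrix $\xi$ over
$H^0(S,\cO_S)[[z]]$ such that
$$\alpha^*\cA'\subseteq\cA,\qquad \xi\cdot\alpha^*\cW'\subseteq\cW.$$
Here $\alpha^*$ pulls back the coefficients of a series.
\end{definition}

With the composition
$(\alpha,\xi)\circ(\alpha',\xi')=(\alpha'\alpha,\,\xi\cdot\alpha^*\xi')$, Schur
pairs form a category $\mathfrak S$. Those with $\cA^{(0)}=\cO_S$ form a full
subcategory $\mathfrak S'$.

\subsection{Division by a monic element}
\label{division}

Let $S=\Spec R$, and let $A\subseteq L$ and $W\subseteq L^r$ be the global
sections of a Schur pair. Since $(\cA,\cA)$ is a Schur pair too, whatever we
prove for $W$ also holds for $A$.

By definition, $W^{(0)}$ and $L^r/(W+L_0^r)$ are finite $R$-modules. For
$n\geq0$ the quotient $W^{(n)}/W^{(0)}$ embeds in $L_n^r/L_0^r$. As $R$ is
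noetherian, $W^{(n)}$ is therefore finite. Choosing $N\geq0$ so that $L_N^r$
contains generators of $L^r/(W+L_0^r)$, we get
\begin{equation}
\label{N}
L^r=W+L_N^r.
\end{equation}
Applied to $A$ and to the series $z^{-d}$, this shows that $A$ contains monic
elements of every large order $d$.

Fix any monic $a\in A$ of order $d\geq1$, and put
$$x=a^{-1},\qquad W[x]=\bigcup_{k\geq0}x^kW,$$
$$B=A[x]^{(0)},\qquad I=B^{(-1)},\qquad M=W[x]^{(0)}.$$
Then $B$ is a subalgebra of $R[[z]]$, $I$ is an ideal of $B$ containing $x$,
and $M$ is a $B$-module.

\begin{lemma}
\label{key}
\begin{enumerate}
\item The localizations $W_a$ and $M_x$ both equal $W[x]$.
\item $W$ is a finite $R[a]$-module, and $M$ is a finite $R[x]$-module.
\item For $n\geq1$, the inclusion $M\subseteq R[[z]]^r$ induces isomorphisms
$$M/x^nM\cong\bigl(R[z]/(z^{nd})\bigr)^r,\qquad
M/I^nM\cong\bigl(R[z]/(z^n)\bigr)^r.$$
\item $I^d=xB$.
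\end{enumerate}
Statements 1--3 also hold with $A,B,1$ in place of $W,M,r$.
\end{lemma}
\Proof
1. Both $a$ and $x$ act invertibly on $L^r$, and every element of $W[x]$ is
carried into $M$ by a power of $x$.

2. Choose $m$ with $md\geq N+d$, and let $V$ be the finite $R$-module
$W^{(md)}$. Let $k\geq m$ and $w\in W^{((k+1)d)}$. By (\ref{N}) we can write
$xw=q+e$ with $q\in W$ and $e\in L_N^r$. The quotient $q=xw-e$ lies in
$W^{(kd)}$, and the remainder $w-aq=ae$ lies in $V$. Thus
\begin{equation}
\label{div}
W^{((k+1)d)}=aW^{(kd)}+V\qquad(k\geq m).
\end{equation}
By induction, $W^{(kd)}=V+aV+\dots+a^{k-m}V$. Since
$$W=\bigcup_{k\geq m}W^{(kd)}\quad\text{and}\quad
M=\bigcup_{k\geq m}x^kW^{(kd)},$$
we obtain $W=R[a]\cdot V$ and $M=R[x]\cdot x^mV$.

3. Multiplying (\ref{N}) by a high power of $x$ gives $L^r=W[x]+x^nL_0^r$.
Hence $M$ maps onto $L_0^r/x^nL_0^r=(R[z]/(z^{nd}))^r$. The kernel is
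$W[x]\cap x^nL_0^r=x^nM$, because $xW[x]=W[x]$. This is the first isomorphism.
In the case of $B$ it takes $I/x^nB$ to the ideal $(z)$. Since $x^n\in I^n$,
dividing by the $n$-th power of this ideal gives the second isomorphism.

4. By 3, each of the two ideals is the kernel of $B\to R[z]/(z^d)$.
\QED

\section{Families of pointed curves and sheaves}

Besides Nakayama's lemma, Krull's intersection theorem and the vanishing of
higher quasicoherent cohomology on affine schemes, we use three standard facts
about a scheme $C$ over a noetherian ring $R$.
\begin{itemize}
\item[(F1)] If $C$ is projective, the locus where a section of an ample line
bundle does not vanish is affine \cite[5.5.7]{EGA}.
\item[(F2)] If $f:C\to\mathbb P^1_R$ is finite, then $C$ is projective and
$f^*\cO(1)$ is ample \cite[6.1.11, 5.5.5, 5.1.12]{EGA}.
\item[(F3)] If $\pi:C\to\Spec R$ is projective and $\cF$ is coherent, then all
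$R^i\pi_*\cF$ are coherent \cite[III.8.8]{H}.
\end{itemize}

\subsection{Definition of geometric data}

We recall \cite[Defs.~2.9--2.11, 2.13]{Q}. A section $P$ of $C\to S$ is
identified with $S$, its ideal sheaf is called $\cI$, and a hat denotes
completion along $P$.

\begin{definition}
\label{datum}
A {\em geometric datum of rank $r$} is a tuple $D=(C,\pi,S,P,\rho,\cF,\Phi)$
with the following properties.
\begin{enumerate}
\item The morphism $\pi:C\to S$ is projective locally on $S$.
\item $P$ is a section of $\pi$ and a relatively ample Cartier divisor.
\item $\rho:\widehat{\cO}_C\to\cO_S[[z]]$ is an isomorphism of formal
$\cO_S$-algebras, that is, a compatible system of $\cO_S$-algebra isomorphisms
$\cO_C/\cI^n\cong\cO_S[z]/(z^n)$.
\item $\cF$ is a coherent sheaf on $C$, and
$\Phi:\widehat{\cF}\to\widehat{\cO}_C^{\,r}$ is an isomorphism of modules, that
is, a compatible system of isomorphisms $\cF/\cI^n\cF\cong(\cO_C/\cI^n)^r$.
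\item $\bigcap_{n\geq0}\pi_*\cO_C(-nP)=0$ and $\bigcap_{n\geq0}\pi_*\cF(-nP)=0$.
\end{enumerate}
The {\em index} of $D$ is $[\pi_*\cF]-[R^1\pi_*\cF]$.
\end{definition}

\Remark
In \cite{Q} it is also required that $\cI/\cI^2$ be trivial and that $\cF$ have
rank $r$. The former follows from Condition~3. The latter is automatic as well;
see the remark after Proposition~\ref{charts}. All five conditions are local on
$S$. Replacing $(\cF,\Phi)$ by $(\cO_C,\mathrm{id})$ gives another datum, so
statements about $\cF$ apply to $\cO_C$.

\begin{definition}
A {\em homomorphism} $(\alpha,\beta,\Psi):D\to D'$ consists of morphisms
$\alpha:S\to S'$ and $\beta:C\to C'$ and a sheaf homomorphism
$\Psi:\beta^*\cF'\to\cF$ such that
$$\pi'\beta=\alpha\pi,\qquad \beta^*P'=P \text{ as Cartier divisors},\qquad
\rho\circ\widehat{\beta}^*=\alpha^*\circ\rho'.$$
The completions of $\beta^*\cF'$ and $\cF$ have bases given by $\Phi'$ and
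$\Phi$. In these bases, and by means of $\rho$, the map $\widehat\Psi$ is an
$r\times r'$ matrix $\xi$ over $H^0(S,\cO_S)[[z]]$. We call $\xi$ the
{\em matrix} of the homomorphism. An {\em identification} is an isomorphism
with $\alpha=\mathrm{id}$ and $\xi=1$.
\end{definition}

Geometric data and their homomorphisms, both taken up to identifications, form
a category $\mathfrak D$. The data with $\pi_*\cO_C=\cO_S$ form a full
subcategory $\mathfrak D'$.

\subsection{Expansion along the section}

For the moment, assume only Conditions 1--4. Let $j:C\setminus P\to C$ be the
inclusion and put $\cF(*P)=j_*j^*\cF$. On an affine open set on which $P$ has
an equation $t$, the sections of $\cF(*P)$ are the fractions $s/t^m$ with $s$ a
section of $\cF$. Since $t$ generates $\cI/\cI^2$, the series $\rho(t)$ is $z$
times a unit of the power series ring. So $\rho\Phi$ extends uniquely to the
{\em expansion map}
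$$\eps:\cF(*P)\to\cL^r,\qquad \eps(s/t^m)=\rho(t)^{-m}\,\rho\Phi(s),$$
where $\cL$ is regarded as a sheaf on $P$. For $\cO_C$ this is a homomorphism
of $\cO_S$-algebras, and in general $\eps(gs)=\eps(g)\eps(s)$ for a function
$g$.

\begin{lemma}
\label{expansion}
The sheaf $\cF$ is locally free of rank $r$ near $P$. For each $n\in\mathbb Z$,
expansion gives an exact sequence
\begin{equation}
\label{polar}
0\to\cF(nP)\to\cF(*P)\to\cL^r/\cL_n^r\to0.
\end{equation}
Condition 5 holds if and only if $\pi_*\eps$ is injective for $\cO_C$ and for
$\cF$.
\end{lemma}
\Proof
Let $p\in P$. By Nakayama's lemma, a basis of $(\cF/\cI\cF)_p$ lifts to a
surjection $\cO_{C,p}^r\to\cF_p$. Modulo any power of $\cI$ this is a
surjection between free modules of rank $r$, hence a bijection. Its kernel is
therefore zero by Krull's theorem.

It follows that the sheaves $\cF(mP)$ are subsheaves of $\cF(*P)$, and they
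exhaust it. By Conditions 3 and 4, $\eps$ induces isomorphisms
$\cF(mP)/\cF(nP)\cong\cL_m^r/\cL_n^r$ for $m\geq n$. The union over $m$ gives
(\ref{polar}). Finally, $\bigcap_n\cL_n=0$, so (\ref{polar}) shows that the
kernel of $\pi_*\eps$ is $\bigcap_n\pi_*\cF(nP)$.
\QED

\section{The Krichever functor over a base scheme}

\subsection{Constructing Schur pairs}

For a geometric datum $D$ we put
$$\chi(D)=(\cA,\cW),\qquad \cA=\pi_*\cO_C(*P),\qquad \cW=\pi_*\cF(*P).$$
By Lemma~\ref{expansion}, expansion embeds these sheaves in $\cL$ and $\cL^r$.
We identify them with their images.

\begin{proposition}
\label{objects}
$\chi(D)$ is a Schur pair with the same rank and index as $D$, and
$\cA^{(0)}=\pi_*\cO_C$.
\end{proposition}
\Proof
The morphism $j$ is affine. So is $\pi j$, by (F1) applied to the canonical
section of $\cO_C(P)$. Hence $\cW$ is quasicoherent and $R^1\pi_*\cF(*P)=0$.
The sequence (\ref{polar}) for $n=0$ now yields an exact sequence
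$$0\to\pi_*\cF\to\cW\to\cL^r/\cL_0^r\to R^1\pi_*\cF\to0,$$
whose outer terms are coherent by (F3). The same holds for $\cA$. Since
expansion respects products, $\cA$ is a subalgebra and $\cA\cW\subseteq\cW$.
\QED

Let $(\alpha,\beta,\Psi):D\to D'$ be a homomorphism with matrix $\xi$. For local
sections $g$ of $\cO_{C'}(*P')$ and $s$ of $\cF'(*P')$ we have
\begin{equation}
\label{natural}
\eps(\beta^*g)=\alpha^*\eps'(g),\qquad
\eps(\Psi\beta^*s)=\xi\cdot\alpha^*\eps'(s).
\end{equation}
For sections without poles these are the condition on $\rho$ and the definition
of $\xi$. The general case follows on dividing by a power of a local equation
of $P'$, which pulls back to a local equation of $P$.

Thus $\chi(\alpha,\beta,\Psi)=(\alpha,\xi)$ is a homomorphism
$\chi(D')\to\chi(D)$. This assignment respects composition and takes
identifications to identities. The resulting contravariant functor
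$\chi:\mathfrak D\to\mathfrak S$ is the {\em Krichever functor}.

\subsection{Constructing homomorphisms}

We first locate the modules of Section~\ref{division} on the curve.

\begin{proposition}
\label{charts}
Let $D$ be a datum over $\Spec R$ with Schur pair $(A,W)$, and let $a\in A$ be
monic of order $d\geq1$. Let $C_a$ be the union of $P$ and the open set
$\{a\neq0\}$ of $C\setminus P$. Then $C_a$ is open, and expansion gives
$$C\setminus P=\Spec A,\qquad C_a=\Spec B,\qquad C_a\setminus P=\Spec A[x].$$
It identifies the sections of $\cF$ over these sets with $W$, $M$ and $W[x]$,
and the ideal of $P$ in $C_a$ with $I$.
\end{proposition}
\Proof
By (\ref{polar}), $a$ is a section of $\cO_C(dP)$. Being monic, it generates
this sheaf along $P$. So $C_a$ is the locus where this section does not vanish,
and both $C_a$ and $C\setminus P$ are affine by (F1). The sections of $\cF$
over $C\setminus P$ are $W$, so those over $C_a\setminus P$ are $W_a=W[x]$. By
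(\ref{polar}), the sections of $\cF(nP)$ over $C_a$ are then $W[x]^{(n)}$. Take
$n=0$ for $\cF$, and $n=0,-1$ for $\cO_C$.
\QED

\Remark
Every neighbourhood of $P$ contains $\Spec B_u$ for some $u\in1+I$. As $u$ and
$a$ are units of $L$, they are not zero divisors in $B$ and $A$, respectively.
Hence $\Spec B_u$ is dense in $\Spec B$, which is dense in $C$. By
Lemma~\ref{expansion}, $\cF$ is thus locally free of rank $r$ on a dense open
set.

\begin{proposition}
\label{homs}
Let $D$ and $D'$ be geometric data. Every homomorphism
$(\alpha,\xi):\chi(D')\to\chi(D)$ is induced by exactly one homomorphism
$(\alpha,\beta,\Psi):D\to D'$.
\end{proposition}
\Proof
Suppose first that $S$ and $S'$ are affine. Choose a monic $a'\in A'$ of order
$d\geq1$. Then $a=\alpha^*a'\in A$ is monic of order $d$. We use the charts of
Proposition~\ref{charts} belonging to $a$ and $a'$.

{\em Uniqueness.} We must have $\beta^{-1}(P')=P$ and, by (\ref{natural}),
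$\beta^*a'=a$. So $\beta$ maps $\Spec A$ to $\Spec A'$ and $\Spec B$ to
$\Spec B'$. By (\ref{natural}) again, $\beta$ and $\Psi$ are given on both
charts by
\begin{equation}
\label{maps}
g\mapsto\alpha^*g,\qquad w\mapsto\xi\cdot\alpha^*w.
\end{equation}

{\em Existence.} The maps (\ref{maps}) send $A'$ to $A$, $W'$ to $W$ and $x'$
to $x$, and they send power series to power series. Hence they send $B'$ to
$B$, $I'$ to $I$ and $M'$ to $M$. The same formulas apply on the overlaps of
the charts, so they define $\beta$ and $\Psi$ with $\pi'\beta=\alpha\pi$.

Let $J\subseteq I$ be the ideal of $B$ generated by $\alpha^*I'$. It contains
$x$. By Lemma~\ref{key}.3, $I'$ contains an element congruent to $z$ modulo
$z^d$, so $J$ and $I$ have the same image in $B/xB=R[z]/(z^d)$. Thus $J=I$,
that is, $\beta^*P'=P$. Reducing (\ref{maps}) modulo the powers of $I'$ and
$I$, we see from Lemma~\ref{key}.3 that
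$\rho\circ\widehat\beta^*=\alpha^*\circ\rho'$ and that the matrix is $\xi$.

In general, cover $S$ by affine open sets which $\alpha$ maps into affine open
sets of $S'$. Over each of them there is a unique solution. Two solutions agree
on their overlap, by uniqueness over smaller sets of the same kind. So they
glue to a unique solution over $S$.
\QED

\subsection{Constructing geometric data}

\begin{proposition}
\label{existence}
Every Schur pair $(\cA,\cW)$ equals $\chi(D)$ for some geometric datum $D$.
\end{proposition}
\Proof
Suppose first that $S=\Spec R$, and use the notation of Section~\ref{division}.
By Lemma~\ref{key}.1 we can glue $\Spec A$ and $\Spec B$ along
$\Spec A_a=\Spec B_x$ to an $R$-scheme $C$, and glue $W$ and $M$ to a sheaf
$\cF$ on $C$. We check the five conditions of Definition~\ref{datum}.

{\em Condition 1.} The functions $a$ and $x=a^{-1}$ define a morphism
$$f:C\to\mathbb P^1_R,$$
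under which the two standard charts have preimages $\Spec A$ and $\Spec B$. By
Lemma~\ref{key}.2, $f$ is finite and $\cF$ is coherent. By (F2), $C$ is
projective over $R$.

{\em Condition 2.} Put $P=\Spec B/I$. Since $B/I=R$, this is a section. Since
$I^d=xB$, its complement in $C$ is $\Spec A$. Moreover, $x$ is not a zero
divisor, and $I\cdot(x^{-1}I^{d-1})=B$ inside $B_x$, so the ideal $I$ is
invertible. Thus $P$ is a Cartier divisor with $dP=f^*(\infty)$. It is ample by
(F2).

{\em Conditions 3 and 4.} Lemma~\ref{key}.3 provides $\rho$ and $\Phi$.

{\em Condition 5.} For these $\rho$ and $\Phi$, the expansion map on $M$ is the
inclusion $M\subseteq L^r$. The same is then true on $M_x=W[x]$, and so on $W$.
Now $\pi_*\cF(*P)$ and $\cW$ are both the quasicoherent sheaf associated with
$W$. The map $\pi_*\eps$ and the given inclusion $\cW\subseteq\cL^r$ agree on
global sections, which generate this sheaf, so they coincide. The same holds
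for $\cA$. This gives Condition~5, by Lemma~\ref{expansion}, and shows that
$\chi(D)=(\cA,\cW)$.

For arbitrary $S$, construct data $D_i$ over the members $U_i$ of an affine
open covering. Over $U_i\cap U_j$ the data $D_i$ and $D_j$ have the same Schur
pair. By Proposition~\ref{homs}, the identity of this pair comes from a unique
identification, and uniqueness gives the cocycle condition. Identifications
respect $P$, $\rho$ and $\Phi$, so the $D_i$ glue to a datum $D$ with
$\chi(D)=(\cA,\cW)$.
\QED

\begin{theorem}[Quandt]
\label{main}
The Krichever functor $\chi:\mathfrak D\to\mathfrak S$ is an anti-equivalence
of categories which preserves base, rank and index. It has an inverse $\eta$,
which assigns to $(\cA,\cW)$ a datum with
$$C=\Proj\Bigl(\cO_S\oplus\bigoplus_{n\geq1}\cA^{(n)}\Bigr),\qquad
\cF=\Bigl(\bigoplus_{n\in\mathbb Z}\cW^{(n)}\Bigr)^{\sim}.$$
The two functors match $\mathfrak D'$ with $\mathfrak S'$.
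\end{theorem}
\Proof
By Proposition~\ref{homs}, $\chi$ is bijective on homomorphisms, and two data
with the same Schur pair are related by a unique identification. By
Proposition~\ref{existence}, every Schur pair occurs. So $\chi$ has an inverse
$\eta$. The assertions about rank, index and the subcategories follow from
Proposition~\ref{objects}.

It remains to compare $\eta$ with the displayed formulas, which is how it is
defined in \cite{Q}. Over $\Spec R$, regard $1$ and $a$ as elements of degrees
$1$ and $d$ of the graded ring. By (\ref{div}) for $A$, the ideal they generate
contains the part of degree $kd$ for all large $k$. Hence it contains a power
of every homogeneous element of positive degree, and the $\Proj$ is covered by
$D_+(1)$ and $D_+(a)$. The homogeneous localizations at these two elements are
$A$ and $B$ for the ring, and $W$ and $M$ for the module. These are the charts
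of Proposition~\ref{existence}. As in \cite{Q}, the section is defined by $I$,
the trivializations by $B\subseteq R[[z]]$ and $M\subseteq R[[z]]^r$, and the
homomorphisms by (\ref{maps}). So the two constructions agree.
\QED

\Example
Let $k$ be a field, $R=k[\delta]/(\delta^2)$ and
$$A=W=R[z^{-1}]\oplus k\cdot\delta z.$$
This is a Schur pair. Take $a=z^{-1}$, so that $x=z$, $B=R[z]$ and $I=zB$. With
$w=\delta z$ we have $A=k[a,w]/(w^2)$ and $\delta=aw$. The map
$f:C\to\mathbb P^1_R$ is finite, and it is an isomorphism away from $a=0$. The
$R$-module $A$ has the direct summand $k$, so $C$ is not flat over $R$.
Moreover, $H^0(C,\cO_C)=R\oplus k\cdot\delta z$, so the datum does not belong
to $\mathfrak D'$. Such families need no separate treatment in the proof above.

\end{document}
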